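\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pvr}{\operatorname{pvr}}
\newcommand{\lr}{\operatorname{lr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Random generation of open subgroups\\ in products of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the class of profinite groups in which some fixed number of random elements almost surely generate an open subgroup is closed under finite direct products. We also show that in a compact $p$-adic analytic group it is enough to take one element more than is needed to generate the Lie algebra. This answers two questions of Klopsch, Vannacci and Veronelli.
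\end{abstract}

\section{Motivation and statement of the results}

We are interested in the probability $Q(G,k)$ that $k$ independent Haar-random elements of a profinite group $G$ generate an open subgroup, a quantity introduced by Mann \cite{Man96}. The groups for which $Q(G,k)$ is positive for some $k$ are well understood: by a theorem of Mann and Shalev \cite{MS96}, they are the groups of polynomial maximal subgroup growth. Much less is known about the condition $Q(G,k)=1$. It holds for large $k$ in $p$-adic analytic pro-$p$ groups \cite{MS96}, and for $k=2$ in the finitely generated compact open subgroups of semisimple groups over local fields \cite{BL04}.

A systematic study of this condition was recently begun by Klopsch, Vannacci and Veronelli \cite{KVV26}, who point out that it is not known to be preserved by finite direct products \cite[\S 2, after Lemma 2.3]{KVV26}. They prove that it is preserved when the factors have coprime orders, and when the factors are hereditarily just infinite and not virtually abelian \cite[Lemma 2.3 and Theorem B]{KVV26}.

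These hypotheses serve to control common quotients. By Goursat's lemma, a subgroup of $G_1\times G_2$ with open projections has infinite index exactly when it is a fibre product over an infinite common quotient of these projections. For hereditarily just infinite factors such a subgroup is the graph of an isomorphism. In general, however, there can be uncountably many infinite quotients, so it is not enough to show that each of them is avoided almost surely. We deal with all of them at once, with no assumption on the structure of the factors. The result is expressed in terms of the following invariants.

\begin{definition}[cf.~\cite{KVV26}]
The probabilistic virtual rank $\pvr(G)$ of a profinite group $G$ is the least $k\geq 0$ such that $Q(G,k)=1$. The lower rank $\lr(G)$ is the least $k\geq 0$ such that every open subgroup of $G$ contains an open subgroup generated by $k$ elements.
\end{definition}

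\begin{definition}
We let $\beta(G)$ be the least $k\geq 0$ such that, for every open subgroup $U$ of $G$, the abelianization $U/U'$ has an open subgroup generated by $k$ elements. We say that $G$ is FAb if $\beta(G)=0$, that is, if all these abelianizations are finite.
\end{definition}

In each case the invariant is $\infty$ if there is no such $k$.

\begin{theorem}\label{thm_Products}
Let $G_1,\ldots,G_n$ be profinite groups with $\pvr(G_i)\leq k<\infty$ for all $i$, and let $G=G_1\times\cdots\times G_n$. Then $\beta(G)\leq nk$ and
\[
\beta(G)\leq \pvr(G)\leq \max\left\{2k^2+3k+2,\ \beta(G)+2\right\}.
\]
In particular, the class of profinite groups of finite probabilistic virtual rank is closed under finite direct products.
\end{theorem}

The number of factors thus enters the bound only through $\beta(G)$. For direct powers this gives:

\begin{corollary}\label{cor_Powers}
Suppose $\pvr(G)=k<\infty$. If $G$ is FAb, then $\pvr(G^n)\leq 2k^2+3k+2$ for all $n$. Otherwise, $n\beta(G)\leq\pvr(G^n)\leq n\beta(G)+2$ for all $n\geq 2k^2+3k$.
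\end{corollary}

Our second result concerns compact $p$-adic analytic groups. Their lower rank is the minimal number of generators of the Lie algebra, by a theorem of Lubotzky and Mann \cite{LM87}. It is shown in \cite[Theorem D]{KVV26} that $\pvr(G)=\lr(G)$ for open subgroups of finitely generated powerful pro-$p$ groups. For a general $p$-adic analytic pro-$p$ group that paper records the bound $\pvr(G)\leq\dim G+2$, and asks whether $\pvr(G)-\lr(G)$ is bounded in terms of $p$ \cite[Question 7.5]{KVV26}.

\begin{theorem}\label{thm_Analytic}
Every compact $p$-adic analytic group $G$ satisfies $\lr(G)\leq\pvr(G)\leq\lr(G)+1$. The upper bound is attained for every prime $p$ and every positive value of $\lr(G)$.
\end{theorem}

Most of the work goes into the case $n=2$ of theorem \ref{thm_Products}, which is treated in section \ref{sect_Two}. Analytic groups are considered in section \ref{sect_Analytic}, and the statements above are deduced in section \ref{sect_Conclusion}. The classification of finite simple groups is used once, to bound the order of a Schur multiplier. We do not claim that the quadratic bound is optimal, and we do not settle the corresponding closure question for arbitrary extensions.

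\medskip

\noindent\textbf{Notation.} Subgroups of profinite groups are closed, and generation, normal closures and commutator subgroups are meant topologically. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Random elements are independent and distributed according to the normalized Haar measure $\mu$. The projections of a direct product are denoted by $\pi_i$, and we identify $G_1$ with the subgroup $G_1\times\{1\}$ of $G_1\times G_2$.

\section{Preliminary lemmas}

\subsection{Random tuples and abelian quotients}

A finitely generated profinite group has only countably many open subgroups, and the $k$-tuples that generate a given one form a closed set. Generating an open subgroup is therefore a Borel condition, and we shall apply Fubini's theorem to it without further comment.

\begin{lemma}\label{lemma_Basic}
If $\pvr(G)\leq k$, then $G$ is finitely generated, and $k$ random elements of any open subgroup of $G$ almost surely generate an open subgroup. Consequently $\beta(G)\leq\lr(G)\leq\pvr(G)$. Moreover, $\beta(G_1\times\cdots\times G_n)\leq\sum_i\beta(G_i)$.
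\end{lemma}

\begin{proof}
The group $G$ has a finitely generated open subgroup, and for $U$ open the set $U^k$ has positive measure in $G^k$. This gives the first two assertions. For the last one, an open subgroup $U$ of $\prod G_i$ contains a product $\prod U_i$ of open subgroups, and the image of $\prod U_i/U_i'$ in $U/U'$ is open.
\end{proof}

\begin{definition}
A subgroup $H$ of a profinite group $G$ is ab-open if $(H\cap U)U'$ is open for every open subgroup $U$ of $G$.
\end{definition}

The next lemma combines Gasch\"utz's description of the rational relation module \cite{Gas54} with the usual computation for abelian groups (cf.~\cite{KL90}).

\begin{lemma}\label{lemma_Abelian}
Let $G$ be finitely generated and let $K\geq\beta(G)+2$ be an integer. Then $K$ random elements of $G$ almost surely generate an ab-open subgroup.
\end{lemma}

\begin{proof}
It is enough to check the defining condition for open normal subgroups $U$, and we may treat these one at a time. After passing to $G/U'$, we have an open normal abelian subgroup $A$, and we must show that $K$ random elements almost surely generate an open subgroup. We condition on their classes modulo $A$ and write them as $x_i=a_ig_i$, with $g_i$ fixed and $a_i$ random in $A$.

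Let $\Delta$ be the subgroup of $G/A$ generated by the $g_i$, and let $R$ be the kernel of the corresponding map from the abstract free group of rank $K$ onto $\Delta$. For $r\in R$ we have, in additive notation,
\[
r(x_1,\ldots,x_K)=r(g_1,\ldots,g_K)+\sum_{i}\partial_i r\cdot a_i,
\]
where the $\partial_i r\in\mathbb{Z}[\Delta]$ are the Fox derivatives. The vectors $(\partial_i r)_i$, for $r\in R$, form the kernel of the map $\mathbb{Z}[\Delta]^K\to\mathbb{Z}[\Delta]$ given by $(\lambda_i)\mapsto\sum\lambda_i(g_i-1)$. By Maschke's theorem, the rational span of this kernel contains a free direct summand of $\mathbb{Q}[\Delta]^K$ of rank $K-1$. Hence there are $r_1,\ldots,r_{K-1}\in R$ such that the matrix $J=(\partial_i r_j)_{j,i}$ satisfies $JJ'=m\operatorname{Id}$, for some matrix $J'$ over $\mathbb{Z}[\Delta]$ and some integer $m\geq1$. The image of $J:A^K\to A^{K-1}$ contains $(mA)^{K-1}$, so it is open. Thus the tuple $(r_j(x))_j$ is uniformly distributed on a coset of an open subgroup of $A^{K-1}$.

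It remains to see that $\beta+1$ random elements of $A$ almost surely generate an open subgroup, where $\beta=\beta(G)$. Each Sylow subgroup $A_p$ has $\mathbb{Z}_p$-rank at most $\beta$, so almost surely they generate an open subgroup of every $A_p$. For all but finitely many $p$ the group $A_p$ is generated by $\beta$ elements, and then the probability of not generating all of $A_p$ is at most
\[
\frac{p^\beta-1}{p-1}\,p^{-\beta-1}<\frac1{p(p-1)}.
\]
We conclude by the Borel--Cantelli lemma.
\end{proof}

\subsection{Subgroups of direct products}

\begin{lemma}\label{lemma_FAb}
Let $H$ be an ab-open subgroup of $G_1\times G_2$ with open projections. Then the group $Q=\pi_1(H)/(H\cap G_1)$ is FAb.
\end{lemma}

\begin{proof}
By Goursat's lemma, $H$ is the fibre product of two surjections $\pi_i(H)\to Q$. Let $Q_0$ be an open subgroup of $Q$, let $U_i$ be its inverse image in $\pi_i(H)$, and let $\alpha_i:U_i\to Q_0/Q_0'$ be the induced map. The surjection $\alpha_1-\alpha_2$ from $U=U_1\times U_2$ to $Q_0/Q_0'$ vanishes on the open subgroup $(H\cap U)U'$. Hence $Q_0/Q_0'$ is finite.
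\end{proof}

\begin{lemma}\label{lemma_Relations}
Let $J$ be a subgroup of $G_1\times G_2$ with open projections. There is an open normal subgroup $T$ of $G_1$, contained in $\pi_1(J)$, with the following property. For every $x'\in G_2$ there is a map $\psi:T\to\pi_1(J)$ such that
\[
\psi(t)^{-1}\,t^{x}\in\langle J,(x,x')\rangle\cap G_1\qquad\text{for all }t\in T\text{ and all }x\in G_1.
\]
\end{lemma}

\begin{proof}
Choose an open normal subgroup $T_2$ of $G_2$ inside $\pi_2(J)$. The group $J\cap(G_1\times T_2)$ has finite index in $J$, so its first projection contains an open normal subgroup $T$ of $G_1$. Given $t\in T$, choose $t'\in T_2$ with $(t,t')\in J$. As $(t')^{x'}$ lies in $T_2$, we can choose $\psi(t)$ with $(\psi(t),(t')^{x'})\in J$. Then $(\psi(t),(t')^{x'})^{-1}(t,t')^{(x,x')}=(\psi(t)^{-1}t^x,1)$.
\end{proof}

The important point in lemma \ref{lemma_Relations} is that $\psi$ does not depend on $x$.

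To pass from two factors to $n$ we use an iterated commutator argument. It goes back to Ribet's lemma \cite[p.~790]{Rib76}; versions for open subgroups of $\operatorname{SL}_2(\mathbb{Z}_\ell)^n$ and for discrete groups are in \cite[Lemma 2.9]{Lom15} and \cite{BHMS13}.

\begin{lemma}\label{lemma_Pairs}
Let $n\geq2$, let $G_1,\ldots,G_n$ be finitely generated, and let $H$ be an ab-open subgroup of $\prod G_i$ whose image in $G_i\times G_j$ is open for all $i\neq j$. Then $H$ is open.
\end{lemma}

\begin{proof}
Choose open subgroups $U_i\leq G_i$ such that the image of $H$ in $G_i\times G_j$ contains $U_i\times U_j$ for all $i\neq j$. Given $u_2,\ldots,u_n\in U_1$, take $h_j\in H$ with $\pi_1(h_j)=u_j$ and $\pi_j(h_j)=1$. Then
\[
[h_2,\ldots,h_n]=([u_2,\ldots,u_n],1,\ldots,1).
\]
By symmetry, $H$ contains the term $\gamma_{n-1}(U)$ of the lower central series of $U=\prod U_i$.

Let $m$ be the index of $(H\cap U)U'$ in $U$. By multilinearity of commutators, the image of $H\cap\gamma_i(U)$ in $\gamma_i(U)/\gamma_{i+1}(U)$ contains all $m^i$-th powers. This quotient is a finitely generated abelian profinite group, so the image has finite index. Hence $H\cap U$ has finite index in $U$.
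\end{proof}

\section{Products, $n=2$}\label{sect_Two}

This section is devoted to the following statement.

\begin{theorem}\label{thm_Two}
Let $k\geq1$ and suppose $\pvr(G_1),\pvr(G_2)\leq k$. Then $\pvr(G_1\times G_2)\leq 2k^2+3k+2$.
\end{theorem}

\subsection{Strategy of proof}

The first few random elements generate a subgroup $H_0$ with open projections. It would then be enough to extract from the remaining ones $k$ elements of $G_1\times\{1\}$ that behave like random elements of $G_1$. One such element arises whenever two second coordinates fall in the same coset of $\pi_2(H_0)$. But the index of $\pi_2(H_0)$ is an unbounded random variable, so no fixed number of elements guarantees such a coincidence.

We use instead the elements $\psi(t)^{-1}t^x$ of lemma \ref{lemma_Relations}, which are always available. Each of them is confined to a translate of a conjugacy class, so we multiply several together. This leads to a product $y$ of random conjugates in an open subgroup $W$ of $G_1$. If $W$ is a pro-$p$ group generated by these conjugates, then $y$ is uniformly distributed on a coset of $W'$. In general we examine $y$ one chief factor at a time, as in the work of Segal \cite{Seg00} and Nikolov--Segal \cite{NS07} on products of commutators. As in that work, there are two kinds of non-linear steps, coming from non-abelian chief factors and from non-abelian central extensions of abelian ones.

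We make no attempt to estimate the bias of $y$ at these steps. We show that, with high probability, a second set of relations allows us to correct $y$ freely there. The freedom is enough to cancel the bias exactly, so that no error accumulates along the chief series.

\subsection{Reduction to a statement about one group}

\begin{proposition}\label{prop_Key}
Let $W$ be a finitely generated FAb profinite group and $V$ an open normal subgroup. Let $d\geq1$, let $w_1,\ldots,w_d\in W$, and let $\varphi_0,\ldots,\varphi_d:V\to W$ be arbitrary maps. For random elements $a_1,\ldots,a_d,b_0,\ldots,b_d$ of $W$ set
\[
y=w_1^{a_1}\cdots w_d^{a_d},\qquad \delta_j(v)=\varphi_j(v)^{-1}v^{b_j}\quad(0\leq j\leq d,\ v\in V).
\]
Let $M$ be the normal closure in $W$ of all the $\delta_j(v)$, and let $\mathcal{G}$ be the event that $w_1^{a_1},\ldots,w_d^{a_d}$ generate $W$. Then the index $\kappa=|W:[V',W]|$ is finite, and for every open subset $O$ of $W$ we have
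\[
\mathbb{P}\left(\mathcal{G}\text{ holds and }yM\subseteq O\right)\leq\kappa\,\mu(O).
\]
\end{proposition}

We first show that this proposition implies theorem \ref{thm_Two}.

\begin{lemma}\label{lemma_Block}
With the hypotheses of theorem \ref{thm_Two}, let $H_0$ be an ab-open subgroup of $G_1\times G_2$ with open projections, and let $X\subseteq G_1$ be a set of measure zero. For almost all $z_1,\ldots,z_{2k+1}\in G_1\times G_2$, the group $N=\langle H_0,z_1,\ldots,z_{2k+1}\rangle\cap G_1$ is not contained in $X$.
\end{lemma}

\begin{proof}[Proof (assuming proposition \ref{prop_Key})]
Fix the second coordinates of the $z_i$, and denote their first coordinates by $x_i$. Note that $N$ is normalized by $\pi_1(H_0)$. Lemma \ref{lemma_Relations}, applied to $H_0$, gives an open normal subgroup $T$ of $G_1$ inside $\pi_1(H_0)$ and maps $\psi_i:T\to\pi_1(H_0)$, all independent of the $x_i$, such that
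\begin{equation}\label{eq_First}
t^{x_i}\in\psi_i(t)N\qquad(t\in T,\ 1\leq i\leq k).
\end{equation}
For fixed $x_1,\ldots,x_k$ and random $t_1,\ldots,t_k\in T$, the $t_i^{x_i}$ are random elements of $T$. By lemma \ref{lemma_Basic} and Fubini's theorem we can therefore fix $t_1,\ldots,t_k\in T$ such that $\langle t_1^{x_1},\ldots,t_k^{x_k}\rangle$ is open for almost all $x_1,\ldots,x_k$. It now suffices to show that, for each of the countably many open subgroups $W$ of $T$, the event
\begin{equation}\label{eq_Event}
\langle t_1^{x_1},\ldots,t_k^{x_k}\rangle=W\quad\text{and}\quad N\subseteq X
\end{equation}
has probability zero.

Fix $W$ and apply lemma \ref{lemma_Relations} to $H_0\cap(W\times G_2)$, which has finite index in $H_0$. We obtain an open normal subgroup $V$ of $G_1$ inside $W$ and maps $\theta_j:V\to W$, again independent of the $x_i$, such that
\begin{equation}\label{eq_Second}
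v^{x_{k+1+j}}\in\theta_j(v)N\qquad(v\in V,\ 0\leq j\leq k).
\end{equation}
We condition on the cosets $x_iW$, and write $x_i=g_ia_i$ for $1\leq i\leq k$ and $x_{k+1+j}=h_jb_j$ for $0\leq j\leq k$. Here $g_i,h_j$ are fixed and $a_i,b_j$ are random in $W$. Set
\[
w_i=t_i^{g_i},\qquad\varphi_j(v)=\theta_j(h_jvh_j^{-1}),\qquad c=\psi_1(t_1)\cdots\psi_k(t_k).
\]
We may assume that every $w_i$ lies in $W$, since otherwise \eqref{eq_Event} cannot occur. Define $y$ and $M$ as in proposition \ref{prop_Key}, with $d=k$. Then \eqref{eq_First} gives $y\in cN$, and \eqref{eq_Second} gives $M\leq N$. The group $N_0=H_0\cap W$ is also contained in $N$, and is normal in $W$. So on the event \eqref{eq_Event} we have
\[
yMN_0\subseteq W\cap cX.
\]

Given $\eta>0$, cover the fixed null set $W\cap cX$ by an open subset $O$ of $W$ of measure less than $\eta$. The cosets of $N_0$ contained in $O$ form an open subset $\overline O$ of $\overline W=W/N_0$, also of measure less than $\eta$. The group $\overline W$ is open in $\pi_1(H_0)/(H_0\cap G_1)$, so it is FAb by lemma \ref{lemma_FAb}. We apply proposition \ref{prop_Key} to $\overline W$, to the image $\overline V$ of $V$, and to the maps obtained from the $\varphi_j$ by choosing a section $\overline V\to V$. It shows that \eqref{eq_Event} is contained in an event of probability at most $\kappa\eta$, where $\kappa$ does not depend on $\eta$. As $\eta$ is arbitrary, the lemma follows.
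\end{proof}

\begin{proof}[Proof of theorem \ref{thm_Two} (assuming proposition \ref{prop_Key})]
Let $H$ be generated by $2k^2+3k+2$ random elements. We divide them into an initial block of size $2k+2$ and $k$ further blocks of size $2k+1$. Since $\beta(G_1\times G_2)\leq2k$, lemma \ref{lemma_Abelian} shows that the initial block almost surely generates an ab-open subgroup $H_0$. Its projections are almost surely open. Fix such an initial block.

Let $Y\subseteq G_1^k$ be the null set of tuples that do not generate an open subgroup. For $l<k$, call $(n_1,\ldots,n_l)\in G_1^l$ \emph{admissible} if the fibre of $Y$ above it has measure zero. Call a $k$-tuple admissible if it is not in $Y$. The empty tuple is admissible. If $(n_1,\ldots,n_{l-1})$ is admissible, then by Fubini's theorem the set $X$ of those $n_l$ for which $(n_1,\ldots,n_l)$ is not admissible has measure zero. By lemma \ref{lemma_Block}, for almost every choice of the $l$-th block we can find $n_l\in G_1\setminus X$ in the group generated by $H_0$ and this block.

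After $k$ steps we have an admissible $k$-tuple in $H\cap G_1$, so $H\cap G_1$ is open in $G_1$. As $\pi_2(H)$ is open, so is $H$. By Fubini's theorem, $H$ is open almost surely.
\end{proof}

\subsection{Reduction to a single chief factor}

We now prove proposition \ref{prop_Key}. As $W$ is FAb, the normal subgroup $V'$ is open. Choose a (possibly finite) chain $V'=W_0>W_1>\cdots$ of open normal subgroups of $W$ with trivial intersection, such that each $W_n/W_{n+1}$ is a chief factor of $W$. Set $L_n=[W_n,W]$. Since $W_n'\leq L_n\leq W_n$, the $L_n$ are open and have trivial intersection. In particular $\kappa=|W:L_0|$ is finite.

Let $\mathcal{G}_n$ be the event that the $w_i^{a_i}$ generate $W$ modulo $L_n$. We claim that
\begin{equation}\label{eq_Claim}
\mathbb{E}\left[\mathbf{1}_{\mathcal{G}_n}\cdot\min_{yM}f\right]\leq\kappa\int_W f\,d\mu
\end{equation}
for every $n$ and every function $f\geq0$ on $W$ that is constant on the cosets of $L_n$.

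This implies the proposition. Indeed, let $O_n$ be the union of the cosets of $L_n$ contained in $O$. By compactness, the event $yM\subseteq O$ is the increasing union of the events $yM\subseteq O_n$, and we can apply \eqref{eq_Claim} to the indicator function of $O_n$.

For $n=0$ the claim holds because $\max f\leq\kappa\int f\,d\mu$. To pass from $n$ to $n+1$ we work in the finite group $W/L_{n+1}$, and we keep the names $W,V,M,y$ for the images in this quotient. We also write
\[
E=W_n/L_{n+1},\quad C=W_{n+1}/L_{n+1},\quad A=E/C,\quad B=[E,W]=L_n/L_{n+1},\quad D=E'.
\]
Thus $C$ is central in $W$, the group $A$ is a chief factor of $W$, and $D\leq B\leq E\leq V'$.

From now on we condition on the classes of all the $a_i$ and $b_j$ modulo $E$. These classes determine the elements $w_i^{a_i}$ and $\delta_j(v)$ modulo $B$. Hence they determine the set $yMB$ and whether $\mathcal{G}_n$ holds. Since $\mathcal{G}_{n+1}\subseteq\mathcal{G}_n$, we may assume that $\mathcal{G}_n$ does hold. Probabilities in the rest of this section are conditional in this sense.

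\begin{lemma}\label{lemma_Linear}
The class of $y$ modulo $D$ is uniformly distributed on a coset of $B/D$. Moreover, $|B:D|\leq|A|^d$.
\end{lemma}

\begin{proof}
We can write $w_i^{a_i}=u_i^{e_i}$, where the $u_i$ are fixed and generate $W$ modulo $E$, and the $e_i$ are random in $E$. Then
\[
y=u_1\cdots u_d\cdot\prod_{i=1}^d[u_i,e_i]^{u_{i+1}\cdots u_d}.
\]
As $E/D$ is abelian, the last product defines a homomorphism $E^d\to B/D$, and this is trivial on $C^d$. Both assertions follow once we know that it is surjective.

Let $S_i=[u_i,E]\cdots[u_d,E]D$ and $S_{d+1}=D$. The elements $u_{i+1},\ldots,u_d$ normalize $S_{i+1}$ and act trivially on $E/S_{i+1}$. Therefore $[u_i,E]^{u_{i+1}\cdots u_d}S_{i+1}=S_i$, and by descending induction the image of our homomorphism is $S_1/D$. Now $E$ and all the $u_i$ normalize $S_1$ and act trivially on $E/S_1$. They generate $W$, so $S_1=B$.
\end{proof}

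\begin{lemma}\label{lemma_Exceptional}
The probability $\varepsilon$ that $M$ does not contain $D$ is at most $1/|D|$.
\end{lemma}

We postpone the proof of this lemma and finish the induction. Let $f\geq0$ be a function on the finite group $W$, and let $\bar f$ be obtained by averaging $f$ over the cosets of $B$. By the induction hypothesis applied to $\bar f$, it is enough to show that
\begin{equation}\label{eq_Step}
\mathbb{E}\left[\min_{yM}f\right]\leq\min_{yMB}\bar f.
\end{equation}
Choose $t\in yMB$ at which the minimum on the right is attained. There is a product $r$ of conjugates of the $\delta_j(v)^{\pm1}$ such that $yr\in tB$. As $y$ and the $\delta_j(v)$ are fixed modulo $B$, we can use the same expression for $r$ whatever the values of the $a_i$ and $b_j$. Then $r\in M$, and both $r$ and $M$ depend only on the $b_j$.

By lemma \ref{lemma_Linear}, for every value of the $b_j$ the coset $\Sigma=yrD$ is uniformly distributed among the cosets of $D$ in $tB$. In particular, $\Sigma$ is independent of the event $D\leq M$. If $D\leq M$, then $\Sigma\subseteq yM$, so $\min_{yM}f\leq\min_\Sigma f$. If not, we still have $\min_{yM}f\leq f(yr)\leq\max_\Sigma f$. Hence
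\[
\mathbb{E}\left[\min_{yM}f\right]\leq\mathbb{E}\left[(1-\varepsilon)\min_\Sigma f+\varepsilon\max_\Sigma f\right]\leq\mathbb{E}\left[\frac1{|D|}\sum_{s\in\Sigma}f(s)\right]=\bar f(t),
\]
where the second inequality holds because $\varepsilon\leq1/|D|$. This proves \eqref{eq_Step}.

It remains to prove lemma \ref{lemma_Exceptional}, which we do according to the type of $A$. We shall use the following two observations.

\begin{lemma}\label{lemma_Observations}
\begin{enumerate}
\item If $M$ does not contain $D$, then $M\cap E\leq C$.
\item Suppose that $V$ does not centralize $A$, and let $P$ be a normal subgroup of $W$ with $P\cap E=C$. Then $\mathbb{P}(M\leq P)\leq|A|^{-d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $(M\cap E)C=E$, because $A$ is a chief factor. As $C$ is central, this gives $D=(M\cap E)'\leq M$.

(2) The centralizer of $V$ in $A$ is a proper $W$-invariant subgroup of $A$, so it is trivial. Suppose that two values $b$ and $be$ of $b_j$, with $e\in E$, both give $\delta_j(v)\in P$ for all $v$. Then $[v^b,e]=(v^b)^{-1}v^{be}$ lies in $P\cap E=C$ for all $v\in V$. So $V$ centralizes $eC$, and $e\in C$. The condition $M\leq P$ therefore determines each of $b_0,\ldots,b_d$ modulo $C$.
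\end{proof}

\subsection{Case: $V$ centralizes $A$}

Here $[E,V]\leq C$, so $[E,V,V]=1$, and the three subgroups lemma gives $[E,V']=1$. Since $E\leq V'$, we find $D=1$ and $\varepsilon=0$.

\subsection{Case: $A$ is non-abelian}

As $E\leq V$, the group $V$ does not centralize $A$. The centralizer $P$ of $A$ in $W$ satisfies $P\cap E=C$. If $M$ does not contain $D$, then $[M,E]\leq M\cap E\leq C$, so $M\leq P$. Lemma \ref{lemma_Observations} gives $\varepsilon\leq|A|^{-d-1}\leq|A|^{-2}$.

On the other hand $E=DC$, so $D$ is a perfect central extension of $A\cong S^m$, where $S$ is a non-abelian finite simple group. The Schur multiplier of $S^m$ is the $m$-th power of that of $S$, and the latter has order at most $|S|$ by the tables in \cite{Atlas}. Hence $|D|\leq|A|^2$, and $\varepsilon\leq1/|D|$.

\subsection{Case: $A$ is abelian and not centralized by $V$}

In this case $D\leq C$. We first show that $|D|\leq|A|$. For $e_0\in E\setminus C$, the map $e\mapsto[e_0,e]$ induces a homomorphism $A\to D$; let $I$ be its image, which is central in $W$. The centre of $E/I$ is normal in $W/I$ and contains both $C/I$ and $e_0I$. It is therefore all of $E/I$, and $D=I$.

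Let $Z=B\cap C$, an abelian group containing $D$. Since $A$ is not central we have $BC=E$, so lemma \ref{lemma_Linear} gives
\[
|Z|=\frac{|B|}{|A|}\leq\frac{|A|^d\,|D|}{|A|}\leq|A|^d.
\]
For each character $\lambda$ of $Z$ that is non-trivial on $D$, let $P_\lambda$ be the centralizer in $W$ of $E/\ker\lambda$. This is a normal subgroup of $W$ which contains $C$ but not $E$. Thus $P_\lambda\cap E=C$.

Suppose that $M$ does not contain $D$. Then some character $\lambda$ of $Z$ is trivial on $M\cap Z$ and non-trivial on $D$. By lemma \ref{lemma_Observations} (1) we have $[M,E]\leq M\cap B=M\cap Z$, and so $M\leq P_\lambda$. Summing the bound of lemma \ref{lemma_Observations} (2) over $\lambda$, we obtain
\[
\varepsilon\leq|Z|\,|A|^{-d-1}\leq|A|^{-1}\leq|D|^{-1}.
\]
This establishes lemma \ref{lemma_Exceptional}, and with it proposition \ref{prop_Key} and theorem \ref{thm_Two}. \qed

\section{Compact $p$-adic analytic groups}\label{sect_Analytic}

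We now turn to the upper bound in theorem \ref{thm_Analytic}.

\begin{theorem}\label{thm_Lie}
Let $G$ be a compact $p$-adic analytic group whose Lie algebra $\mathfrak{g}$ can be generated by $d$ elements. Then $\pvr(G)\leq d+1$.
\end{theorem}

We use the Lie theory of \cite{DDMS99}. Fix a uniform open normal subgroup $U$ of $G$. We write $H$ for the subgroup generated by the random elements $x_i$, and $\mathfrak{h}$ for its Lie algebra, so that $H$ is open if and only if $\mathfrak{h}=\mathfrak{g}$. The proof is by induction on $\dim\mathfrak{g}$, the case $\mathfrak{g}=0$ being trivial.

\subsection{Case: $\mathfrak{g}$ is not semisimple}

We count complements by means of cocycles, as Gasch\"utz did for finite groups \cite{Gas59}. There are only finitely many possibilities for $HU$, each of them an open subgroup of $G$. It is therefore enough to consider tuples for which $HU=G$.

The last non-zero term of the derived series of the radical of $\mathfrak{g}$ is a $G$-stable abelian ideal. Let $\mathfrak{a}$ be a minimal non-zero $G$-stable ideal inside it, and put $m=\dim\mathfrak{a}$. Then $A=\exp(\mathfrak{a}\cap\log U)\cong\mathbb{Z}_p^m$ is normal in $G$. By the induction hypothesis for $G/A$, the group $HA$ is almost surely open. We condition on the classes of the $x_i$ modulo $A$, and assume that $HA$ is open.

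The subspace $\mathfrak{h}\cap\mathfrak{a}$ is stable under $H$. It is an ideal of $\mathfrak{g}=\mathfrak{h}+\mathfrak{a}$, so it is also stable under $U$, and hence under $G$. By minimality of $\mathfrak{a}$, either $H$ is open or $H\cap A=1$.

Suppose that $H\cap A=1$ for some tuple $(x_i)$ in the given classes, and fix this tuple. If another tuple $(a_ix_i)$, with $a_i\in A$, also fails to generate an open subgroup, then it generates a complement to $A$ in $HA$. There is then a continuous cocycle $c:H\to A$ with $c(x_i)=a_i$. The tuples $(c(x_i))_i$ form a $\mathbb{Z}_p$-submodule of $A^{d+1}$, which has measure zero provided that
\begin{equation}\label{eq_Cocycles}
\dim Z^1(H,\mathfrak{a})<(d+1)m.
\end{equation}

Continuous cocycles are analytic, and differentiation gives a linear map $Z^1(H,\mathfrak{a})\to Z^1(\mathfrak{h},\mathfrak{a})$. A cocycle in its kernel vanishes on an open subgroup, so it is a coboundary, by averaging. The kernel thus has dimension at most $m$.

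Now write $d$ generators of $\mathfrak{g}=\mathfrak{h}\oplus\mathfrak{a}$ as $\eta_i+\alpha_i$, with $\eta_i\in\mathfrak{h}$ and $\alpha_i\in\mathfrak{a}$. The $\eta_i$ generate $\mathfrak{h}$, so evaluation at the $\eta_i$ embeds $Z^1(\mathfrak{h},\mathfrak{a})$ in $\mathfrak{a}^d$. The tuple $(\alpha_i)$ is not in the image, because the graph of a cocycle is a proper subalgebra of $\mathfrak{g}$. So $\dim Z^1(\mathfrak{h},\mathfrak{a})<dm$, and \eqref{eq_Cocycles} follows.

\subsection{Case: $\mathfrak{g}$ is semisimple}

Here $d\geq2$, and we show that three random elements suffice. Let $\Omega$ be an algebraic closure of $\mathbb{Q}_p$ and let $\mathbf{A}$ be the algebraic group $\operatorname{Aut}(\mathfrak{g})$. Since $G$ may induce outer automorphisms of $\mathfrak{g}$, we must take all the components of $\mathbf{A}$ into account.

\begin{lemma}\label{lemma_Dense}
For any components $X_1,X_2,X_3$ of $\mathbf{A}_\Omega$ there are $\xi_i\in X_i(\Omega)$ which generate a group whose Zariski closure contains $\mathbf{A}^\circ$.
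\end{lemma}

\begin{proof}
Choose Chevalley generators $e_j,f_j,h_j$ of $\mathfrak{g}_\Omega$, with simple roots $\alpha_j$. Let $h$ be the element of the Cartan subalgebra with $\alpha_j(h)=1$ for all $j$. Let $\tau$ be the inner automorphism with $\tau e_j=2e_j$ and $\tau f_j=f_j/2$. Each $X_i$ contains a diagram automorphism $\sigma_i$, which has finite order and commutes with $\tau$. Hence the Lie algebra of the Zariski closure of $\langle\sigma_i\tau\rangle$ contains $\ad h$.

Choose non-zero scalars $c_j$ such that the simple roots take distinct values on $\sum c_jh_j$, and put $e=\sum e_j$ and $f=\sum c_jf_j$. We have $\exp(-\ad e)h=h+e$ and $\exp(\ad f)h=h+f$. Taking for $\xi_i$ suitable $\mathbf{A}^\circ$-conjugates of $\sigma_i\tau$, we obtain a group whose Zariski closure has a Lie algebra containing $\ad h$, $\ad e$ and $\ad f$. Finally, $e$ and $f$ generate $\mathfrak{g}_\Omega$: indeed $[e,f]=\sum c_jh_j$, and decomposing $e$ and $f$ into eigenvectors for this element yields all the $e_j$ and $f_j$.
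\end{proof}

The map $\Ad:G\to\mathbf{A}(\mathbb{Q}_p)$ is a local isomorphism, and after shrinking $U$ we may assume $\Ad(U)\subseteq\mathbf{A}^\circ$. We condition on the cosets $x_iU$ for $i=1,2,3$. Let $X_i$ be the component containing $\Ad(x_iU)$, and let $R$ be the kernel of the corresponding map from the abstract free group of rank three to $G/U$.

For $\xi$ in the irreducible variety $X=X_1\times X_2\times X_3$, the operators $r(\xi)$ with $r\in R$ lie in $\mathbf{A}^\circ$. The condition that they have the same linear span as $\mathbf{A}^\circ(\Omega)$ is Zariski open in $X$. As $R$ has finite index, it holds for the triple of lemma \ref{lemma_Dense}. The $\mathbb{Q}_p$-points of a proper closed subvariety of $X$ form a null set, so the condition holds almost surely for $\xi=(\Ad x_i)_i$.

Thus $\Ad(H\cap U)$ and $\mathbf{A}^\circ(\Omega)$ almost surely have the same span. It follows that $\mathfrak{h}$ is an ideal. For $u\in H\cap U$ we have $\log u\in\mathfrak{h}$, so $\Ad u=\exp(\ad\log u)$ acts trivially on $\mathfrak{g}/\mathfrak{h}$. The semisimple group $\mathbf{A}^\circ$ then acts on $\mathfrak{g}/\mathfrak{h}$ by scalars, hence trivially. So $\mathfrak{h}\supseteq[\mathfrak{g},\mathfrak{g}]=\mathfrak{g}$, which proves theorem \ref{thm_Lie}. \qed

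\section{Conclusion of the proofs}\label{sect_Conclusion}

We start with theorem \ref{thm_Products}. The inequalities $\beta(G)\leq nk$ and $\beta(G)\leq\pvr(G)$ follow from lemma \ref{lemma_Basic}. For the upper bound we may assume $k\geq1$ and $n\geq2$. Let $H$ be generated by $\max\{2k^2+3k+2,\beta(G)+2\}$ random elements of $G$. By lemma \ref{lemma_Abelian}, $H$ is almost surely ab-open. By theorem \ref{thm_Two}, its image in each of the finitely many products $G_i\times G_j$ with $i\neq j$ is almost surely open. Lemma \ref{lemma_Pairs} then shows that $H$ is almost surely open.

For corollary \ref{cor_Powers} it suffices to check that $\beta(G^n)=n\beta(G)$. If $A=\prod_pA_p$ is a finitely generated abelian profinite group, the least number of generators of an open subgroup of $A$ is
\[
\max\left\{\sup_p\,\operatorname{rank}_{\mathbb{Z}_p}A_p,\ \limsup_{p\to\infty}\,\dim_{\mathbb{F}_p}A/pA\right\}.
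\]
This number is multiplied by $n$ when $A$ is replaced by $A^n$. Taking $A=U/U'$ for $U$ open in $G$ gives $\beta(G^n)\geq n\beta(G)$, and the reverse inequality is part of lemma \ref{lemma_Basic}.

Finally we prove theorem \ref{thm_Analytic}. The lower bound is in lemma \ref{lemma_Basic}. The upper bound follows from theorem \ref{thm_Lie}, since $\lr(G)$ is the minimal number of generators of the Lie algebra of $G$ \cite{LM87}. To see that it is attained, let $d\geq1$ and $G=\mathbb{Z}_p^d\rtimes\{\pm1\}$, so that $\lr(G)=d$. With probability $2^{-d}$, $d$ random elements all have the form $(a_i,-1)$. The group they generate then meets $\mathbb{Z}_p^d$ in the span of the $d-1$ differences $a_i-a_1$, so it is not open. Hence $\pvr(G)=d+1$. For $p=2$ this example is a pro-$2$ group. \qed

\begin{thebibliography}{BHMS13}

\bibitem[Atlas]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson. \emph{Atlas of finite groups}. Oxford University Press, 1985.

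\bibitem[BHMS13]{BHMS13} M.~R. Bridson, J.~Howie, C.~F. Miller III and H.~Short. On the finite presentation of subdirect products and the nature of residually free groups. \emph{Amer. J. Math.}, 135:891--933, 2013.

\bibitem[BL04]{BL04} Y.~Barnea and M.~Larsen. Random generation in semisimple algebraic groups over local fields. \emph{J. Algebra}, 271:1--10, 2004.

\bibitem[DDMS99]{DDMS99} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal. \emph{Analytic pro-$p$ groups}. Cambridge University Press, second edition, 1999.

\bibitem[Gas54]{Gas54} W.~Gasch\"utz. \"Uber modulare Darstellungen endlicher Gruppen, die von freien Gruppen induziert werden. \emph{Math. Z.}, 60:274--286, 1954.

\bibitem[Gas59]{Gas59} W.~Gasch\"utz. Die Eulersche Funktion endlicher aufl\"osbarer Gruppen. \emph{Illinois J. Math.}, 3:469--476, 1959.

\bibitem[KL90]{KL90} W.~M. Kantor and A.~Lubotzky. The probability of generating a finite classical group. \emph{Geom. Dedicata}, 36:67--87, 1990.

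\bibitem[KVV26]{KVV26} B.~Klopsch, M.~Vannacci and D.~Veronelli. Profinite groups of finite probabilistic virtual rank and automorphism orbit thinness. Preprint, arXiv:2612.11405, 2026.

\bibitem[LM87]{LM87} A.~Lubotzky and A.~Mann. Powerful $p$-groups. II. $p$-adic analytic groups. \emph{J. Algebra}, 105:506--515, 1987.

\bibitem[Lom15]{Lom15} D.~Lombardo. Pink-type results for general subgroups of $\operatorname{SL}_2(\mathbb{Z}_\ell)^n$. arXiv preprint, 2015.

\bibitem[Man96]{Man96} A.~Mann. Positively finitely generated groups. \emph{Forum Math.}, 8:429--459, 1996.

\bibitem[MS96]{MS96} A.~Mann and A.~Shalev. Simple groups, maximal subgroups, and probabilistic aspects of profinite groups. \emph{Israel J. Math.}, 96:449--468, 1996.

\bibitem[NS07]{NS07} N.~Nikolov and D.~Segal. On finitely generated profinite groups, I: strong completeness and uniform bounds. \emph{Ann. of Math.}, 165:171--238, 2007.

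\bibitem[Rib76]{Rib76} K.~A. Ribet. Galois action on division points of Abelian varieties with real multiplications. \emph{Amer. J. Math.}, 98:751--804, 1976.

\bibitem[Seg00]{Seg00} D.~Segal. Closed subgroups of profinite groups. \emph{Proc. London Math. Soc.}, 81:29--54, 2000.

\end{thebibliography}

\end{document}
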